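\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\li{\mathfrak{l}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\heis{\mathfrak{heis}}
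\newcommand\sym{\mathfrak{sym}}
\newcommand\e{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\p{\partial}
\newcommand\La{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Homogeneous nearly K\"ahler structures in 6D]{Homogeneous Nearly K\"ahler Structures in 6D\\ of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally homogeneous strictly nearly pseudo-K\"ahler and nearly para-K\"ahler manifolds of dimension $6$, with no assumption on the symmetry algebra or the isotropy. Sixteen of the local models are 3-symmetric. In each of the two indefinite geometries the others are a one-parameter family and four isolated structures, all with solvable symmetry algebra of dimension $7$ or $6$. No compact or geodesically complete manifold is modelled on one of these solvable spaces. Hence, for compact and for complete 6-manifolds, the Wolf--Gray conjecture holds in every signature.
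\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $6$, let $J$ be a skew-symmetric endomorphism field with $J^2=\mp{\bf1}$, and let $\omega=g(J\cdot,\cdot)$. We call the structure \textit{strictly nearly K\"ahler}, or NK, if
$$
\nabla^g\omega\in\Omega^3M\quad\text{and}\quad\|\nabla^g\omega\|^2\ne0 .
$$
There are three geometries of this kind. For $J^2=-{\bf1}$ the metric is definite (SNK) or, up to sign, of signature $(4,2)$ (strictly nearly pseudo-K\"ahler, SNPK). For $J^2={\bf1}$ it has signature $(3,3)$ (nearly para-K\"ahler). In all three the Nijenhuis tensor is non-degenerate, $\omega$ determines $(g,J)$ up to sign, and $J$ determines $\omega$ up to a constant factor. The infinitesimal symmetries of $J$ and of $\omega$ form the same Lie algebra $\sym(J)$. Two NK structures are \textit{equivalent} if a diffeomorphism takes one 2-form to a constant multiple of the other. A structure is \textit{locally homogeneous} if germs of symmetries span every tangent space; $\sym(J)$ then denotes the algebra of such germs at a point.

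Wolf and Gray \cite{WG} conjectured that homogeneous nearly K\"ahler manifolds are 3-symmetric. Butruille \cite{Bu} settled the decisive 6D case for definite metrics: the only models are $\mathbb S^6$, $\C P^3$, $\mathbb S^3\times\mathbb S^3$ and the flag manifold. His proof uses compactness of the symmetry group, and in indefinite signature only parts of the classification were known. There are six 3-symmetric SNPK spaces \cite{Gr,Ka,S}. Sch\"afer and Schulte-Hengesbach \cite{SS} treated left-invariant structures on $G\times G$ with $G$ simple, and Alekseevsky, Kruglikov and Winther \cite{AKW} treated semi-simple isotropy. Kruglikov and Winther \cite{KW} then reached all homogeneous SNPK structures with at least $9$ symmetries, and studied the para-complex analogue in \cite{KW2}. In the other direction, Gover, Panai and Willse \cite[\S7.2]{GPW} obtained a one-parameter family of homogeneous examples from Cartan's $(2,3,5)$-distributions with 7D symmetry. The full list remained unknown, see e.g.\ \cite{An}. We determine it here.

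The 3-symmetric models are the sixteen real forms of Butruille's spaces.

\begin{center}\footnotesize
\begin{tabular}{|c|l|l|l|}\hline
$\dim\sym$ & SNK & SNPK & nearly para-K\"ahler\\ \hline
14 & $G_2^c/SU(3)$ & $G_2^*/SU(1,2)$ & $G_2^*/SL(3,\R)$\\ \hline
10 & $Sp(2)/SU(2)U(1)$ & $Sp(1,1)/SU(2)U(1)$ & $Sp(4,\R)/SL(2,\R)\R^+$\\
 & & $Sp(4,\R)/SU(1,1)U(1)$ & \\ \hline
9 & $SU(2)^3/SU(2)$ & $SL(2,\R)^3/SL(2,\R)$ & $SU(2)SL(2,\C)/SU(2)$\\
 & & & $SL(2,\R)SL(2,\C)/SL(2,\R)$\\ \hline
8 & $SU(3)/T^2$ & $SU(1,2)/T^2$ & $SL(3,\R)/\R^+\R^+$\\
 & & $SL(3,\R)/\R^+SO(2)$ & $SU(1,2)/\R^+U(1)$\\ \hline
\end{tabular}
\end{center}

The remaining models are given by Maurer--Cartan equations, in which we omit the wedge sign. They depend on $c=\pm1$, and are SNPK for $c=1$ and nearly para-K\"ahler for $c=-1$. First take the 7D solvable group with
\begin{equation}\label{M1}
\begin{gathered}
d\delta=0,\quad d\tau=-\nu\,\delta\tau,\quad
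d\alpha_j=(1+(j-1)\nu)\,\delta\alpha_j+\tau\alpha_{j+1}\quad(0\le j\le3),\\
d\zeta=(2+\nu)\,\delta\zeta+\alpha_0\alpha_3-\alpha_1\alpha_2+A\,\alpha_0\alpha_1,\\
\omega=\zeta\alpha_0+c\,(\alpha_2\tau-4\,\delta\alpha_1)+F\,\tau\alpha_0,
\end{gathered}
\end{equation}
where $\alpha_4$ stands for $-A\alpha_2-B\alpha_0$. The form $\omega$ descends to the quotient by the 1D subgroup dual to $\alpha_3$. We use two choices of the constants:
\begin{itemize}
\item model $\mathrm I^c_{A,B}$: \ $\nu=0$, $F=-\frac9{10}cA$;
\item model $\mathrm{II}^c_\pm$: \ $\nu=\frac52$, $A=B=0$, $F=\pm1$.
\end{itemize}
Next, for $\sigma=\pm1$ and $w=-c\sigma$, the model $\mathrm{III}^c_\pm$ is the 6D solvable group with
\begin{equation}\label{M2}
\begin{gathered}
d\delta=d\eta=0,\quad d\alpha=\delta\alpha+\sigma\,\eta\beta,\quad d\beta=\delta\beta+\eta\alpha,\quad d\xi=-6\,\delta\xi,\\
d\zeta=2\,\delta\zeta+\alpha\beta-w\,\delta\eta,\qquad
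\omega=\zeta(\xi+\alpha)+w\,(\eta\alpha-3\,\delta\beta).
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
A locally homogeneous NK manifold of dimension $6$ is locally equivalent to exactly one of the following:
\begin{itemize}
\item the sixteen 3-symmetric spaces of the table;
\item $\mathrm I^c_{A,B}$, where $100B\ne9A^2$ and $(A,B)\in\R^2$ is taken up to $(A,B)\sim(t^2A,t^4B)$, $t>0$;
\item $\mathrm{II}^c_+$, $\mathrm{II}^c_-$, $\mathrm{III}^c_+$, $\mathrm{III}^c_-$.
\end{itemize}
\end{theorem}

The family I is built on Cartan's 7D algebras, and the discovery of homogeneous structures of this type belongs to \cite{GPW}. The models II and III appear to be new.

\begin{theorem}\label{T2}
For the models $\mathrm{I,II,III}$ the full symmetry algebra is the solvable algebra \eqref{M1} or \eqref{M2}, of dimension $7,7,6$ respectively. Consequently the following conditions on a locally homogeneous NK structure are equivalent: it is locally 3-symmetric; $\sym(J)$ is not solvable; $\dim\sym(J)\ge8$.
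\end{theorem}

\begin{rk}
The left-invariant SNPK structure on a solvable group found in \cite{AKW} has a 9D algebra of symmetries that is not semi-simple. Since $\fsp_4$ has no 9D subalgebra, this structure is locally $G_2^*/SU(1,2)$.
\end{rk}

The solvable models disappear under either of the usual global hypotheses. Recall that in indefinite signature neither hypothesis implies the other.

\begin{theorem}\label{T3}
A locally homogeneous NK manifold of dimension $6$ that is compact or geodesically complete is locally 3-symmetric.
\end{theorem}

The 3-symmetric models are naturally reductive and hence complete, so we obtain:

\begin{cor}
Up to equivalence there are exactly sixteen simply connected, geodesically complete, homogeneous NK manifolds of dimension $6$. Four are SNK, six are SNPK and six are nearly para-K\"ahler.
\end{cor}

The method of \cite{AKW,KW} reconstructs the symmetry algebra from the isotropy representation, which carries little information when the isotropy is small. We start instead from abelian subalgebras of the complexified symmetry algebra. These have dimension at most $3$, and every 3D one is non-degenerate even if it contains null vector fields. So it gives rise to a solution of the Monge--Amp\`ere equation that Moroianu and Nagy \cite{MN} found for Riemannian toric structures (Section 2). We find all solutions with transitive linear symmetry in Section 3. Sections 4 and 5 deduce the classification over $\C$, Section 6 counts real forms, and Section 7 proves Theorem \ref{T3}. No computer calculations are used.

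\section{Possible abelian symmetry algebras}

\subsection{Complexification}
By \cite[\S3]{SS}, a non-degenerate 2-form $\omega$ belongs to an NK structure if and only if
\begin{equation}\label{NK}
d\omega=\Omega+\Omega',\qquad d\psi=\tfrac12\kappa\,\omega^2,\qquad\text{where }\psi=\Omega-\Omega',
\end{equation}
for decomposable complex 3-forms with $\Omega\Omega'\ne0$ and a constant $\kappa\ne0$. The unordered pair $\{\Omega,\Omega'\}$ is determined by $d\omega$. The two forms are conjugate if $J^2=-{\bf1}$ and real if $J^2={\bf1}$. Put $V=\ker\Omega'$ and $V'=\ker\Omega$, and let $K$ be $+1$ on $V$ and $-1$ on $V'$. Differentiating \eqref{NK} gives $\omega\Omega=\omega\Omega'=0$, so $\omega$ pairs $V$ with $V'$. Up to constant factors, $J=K$ and $g=\omega(\cdot,K\cdot)$. Symmetries are Killing fields, so each is determined by its 1-jet at a point.

A locally homogeneous structure is real analytic. It therefore extends to a holomorphic solution of \eqref{NK}, whose symmetry algebra is $\sym(J)\otimes\C$. Until Section 6 everything is holomorphic: $M$ is a small connected neighbourhood of a point $o\in\C^6$, the full symmetry algebra $\g$ is transitive on $M$, and $\h$ is the isotropy at $o$. All germs of $M$ are equivalent, so we may move $o$ to a generic point. The table yields four complex models, which we also call 3-symmetric. Their symmetry algebras are $\g_2$, $\fsp_4$, $\fsl_2^3$ and $\fsl_3$, as one sees from the compact forms (see e.g.\ \cite{AL}).

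\subsection{Commuting symmetries}
Write $X^+$ for the $V$-component of a vector $X$.

\begin{lem}\label{L1}
If $X,Y\in\g$ are linearly independent, then $X^+\wedge Y^+\ne0$ at a generic point, and likewise for the $V'$-components. If also $[X,Y]=0$, then $\omega(X,Y)$ is not constant.
\end{lem}

\begin{proof}
Since $d\Omega=\frac14\kappa\omega^2$, the map $L:\La^2V'\to V$, $L(\xi,\xi')=[\xi,\xi']^+$, is an isomorphism. So $L(\cdot,Z)$ has rank $2$ for $0\ne Z\in V'$. A symmetry preserves $V'$, hence $X^+\equiv0$ would give $L(\cdot,X)=0$ and $X=0$.

Suppose $Y^+=aX^+$ on an open set. Then $Z=Y-aX$ is a section of $V'$, and $L(\xi,Z)=-\xi(a)X^+$ has rank at most $1$ in $\xi$. Thus $Y=aX$. Since $X$ and $Y$ preserve $\Omega$ and $\Omega'$, we get $da\wedge\iota_X\Omega=da\wedge\iota_X\Omega'=0$. So $da$ vanishes on both $V'$ and $V$, and $a$ is constant, a contradiction.

For commuting fields $d(\omega(X,Y))=d\omega(X,Y,\cdot)$, whose restriction to $V$ is $\Omega(X^+,Y^+,\cdot)\ne0$.
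\end{proof}

For $U_1,U_2,U_3\in\g$ put
$$
y_1=\omega(U_2,U_3),\quad y_2=\omega(U_3,U_1),\quad y_3=\omega(U_1,U_2),\quad \e=\psi(U_1,U_2,U_3).
$$
For commuting fields these are the multi-moment maps of \cite{MS,MN}. If the $U_i$ span a unimodular 3D subalgebra, then $\sum_{\rm cyc}[U_1,U_2]\wedge U_3=0$, and Cartan's formula gives
\begin{equation}\label{de}
d\e=-d\psi(U_1,U_2,U_3,\cdot)=-\kappa\,\iota_Y\omega,\qquad Y=\sum y_iU_i.
\end{equation}

\begin{lem}\label{L2}
Suppose that $\g$ acts by trace-free maps on a 3D ideal, and that this ideal acts locally freely. Then $\e$ is constant and the orbits of the ideal are Lagrangian.
\end{lem}

\begin{proof}
The function $\e$ is $\g$-invariant. By \eqref{de} we get $Y=0$, so all $y_i$ vanish.
\end{proof}

\begin{lem}\label{L3}
Let $\fa=\langle U_1,U_2,U_3\rangle\subset\g$ be a 3D abelian subalgebra. At a generic point $\e\ne0$, the vectors $U_i,KU_i$ form a basis, and $y_1,y_2,y_3$ are coordinates on the local space of $\fa$-orbits. The algebra $\fa$ is its own centralizer. In particular $\g$ has no 4D abelian subalgebra.
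\end{lem}

\begin{proof}
We have $dy_1=d\omega(U_2,U_3,\cdot)$ and cyclically. If $\e\equiv0$, then $Y\equiv0$ by \eqref{de}. Thus $0=d\omega(Y,U_3,\cdot)=y_2dy_1-y_1dy_2$, and cyclically. The $y_i$ are non-zero by Lemma \ref{L1}, and their ratios are constant. Then $Y\equiv0$ is a linear relation among the $U_i$ with constant coefficients, which is absurd.

Since $d\omega(U_1,U_2,U_3)=U_1(y_1)=0$, we have $\Omega(U_1,U_2,U_3)=-\Omega'(U_1,U_2,U_3)=\e/2$. Where $\e\ne0$, the $U_i$ therefore project to bases of $V$ and $V'$, and the forms $dy_i|_V$ are independent.

A symmetry $Z$ commuting with $\fa$ preserves the $y_i$, so it is tangent to the orbits. After subtracting an element of $\fa$ it vanishes at a given generic point. Its linearization there kills all $U_i$ and $KU_i$, so $Z=0$.
\end{proof}

\subsection{The potential}
Fix $\fa$ as in Lemma \ref{L3}, and let $E=\sum y_i\p_i$. For definite metrics the next statement is due to Moroianu and Nagy \cite{MN}. We give a proof, since here the orbits may be degenerate for $g$.

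\begin{prop}\label{P1}
Near a point with $\e\ne0$ there is a function $\vp(y)$, unique up to linear terms, with $\p_i\p_j\vp=g(U_i,U_j)$ and $\e^2=2\kappa(\vp-E\vp)$. It satisfies
\begin{equation}\label{MA}
\det\Hess\vp=(E-\tfrac83)\,u,\qquad u:=\vp-E\vp\ne0.
\end{equation}
The potential $\vp$, taken up to sign, determines the germ of $\omega$ up to equivalence.
\end{prop}

\begin{proof}
Let $\theta^i,\beta^i$ be the coframe dual to $U_i,KU_i$. Then
$$
\Omega=\tfrac\e2\prod(\theta^i+\beta^i),\qquad \Omega'=-\tfrac\e2\prod(\theta^i-\beta^i),
$$
whence $dy_i=\e\beta^i$. For a triple of 1-forms write $\theta^{*1}=\theta^2\theta^3$ and cyclically. Put $C_{ij}=g(U_i,U_j)$ and $C_i=C_{ij}dy_j$, with summation over repeated indices. As $K^*\omega=-\omega$, we have
\begin{gather*}
\omega=y_i\theta^{*i}+\e^{-1}\theta^iC_i-\e^{-2}y_i\,dy^{*i},\\
\Omega+\Omega'=\theta^{*i}dy_i+\e^{-2}dy_1dy_2dy_3,\qquad
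\psi=\e\,\theta^1\theta^2\theta^3+\e^{-1}\theta^idy^{*i}.
\end{gather*}
The forms $d\theta^i$ are basic. The terms of degree $3$ and $2$ in $\theta$ of $d\psi=\frac12\kappa\omega^2$ give
\begin{equation}\label{curv}
\e\,d\e=-\kappa\,y_iC_i,\qquad d\theta^i=-\kappa\e^{-3}\bigl(C^{*i}+y_iy_j\,dy^{*j}\bigr).
\end{equation}
In $d\omega=\Omega+\Omega'$ the terms linear in $\theta$ give $y_2d\theta^3-y_3d\theta^2=d(\e^{-1}C_1)$ and cyclically. By \eqref{curv} the left side is $d(\e^{-1})\,C_1$, so $dC_i=0$ and $C=\Hess\vp$. The first equation of \eqref{curv} now integrates to $\e^2=2\kappa u$, which fixes the constant term of $\vp$. The terms free of $\theta$ give
$$
-\kappa\e^{-4}\bigl(3\det C+C(y,y)\bigr)-3\e^{-2}-2\kappa\e^{-4}C(y,y)=\e^{-2}.
$$
Since $C(y,y)=-Eu$, this is \eqref{MA}.

Given $\vp$, $\kappa$ and the sign of $\e$, equation \eqref{curv} determines the connection $\theta$ up to a gauge transformation, and hence $\omega$. The substitution $(\omega,U_i)\mapsto(t^2\omega,t^{-1}U_i)$ preserves $y$ and $\vp$ and sends $(\kappa,\e)$ to $(t^{-2}\kappa,t^{-1}\e)$. Interchanging $\Omega$ and $\Omega'$ changes the sign of $\vp$.
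\end{proof}

The linear span of the $y_i$ is $\La^2\fa$. A change of basis in $\fa$ induces a linear change of $y$, and multiplies both $\e^2$ and $C_{ij}dy_idy_j$ by the determinant of the latter change. So $\vp$ is multiplied by this determinant too. Together with Lemma \ref{L3}, this shows that the normalizer $N(\fa)\subset\g$ gives an embedding
\begin{equation}\label{norm}
N(\fa)/\fa\hookrightarrow\li(\vp):=\{Z\in\fgl_3:\ Z\vp-(\tr Z)\vp\text{ is linear}\},
\end{equation}
where $\fgl_3$ is the algebra of linear vector fields in $y$. The normalizer has an open orbit in $M$ exactly when it has one in $\La^2\fa^*$.

\section{The case of a transitive normalizer}

We write $\diag(w_1,w_2,w_3)=\sum w_iy_i\p_i$.

\begin{prop}\label{P2}
Let $\vp$ solve \eqref{MA} near a point of an open orbit of $\li=\li(\vp)$. Up to a change of basis and linear terms, $\vp$ is one of the following. The constants $k_1,k_2$ are fixed up to sign by \eqref{MA}, and in $\mathrm{(P4)}$ we have $p+q=\frac83$, $pq\ne0$.
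\begin{center}\rm\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|l|c|}\hline
 & $\vp$ & $\li(\vp)$ & $\dim\li$\\ \hline
(P1) & $k_1y_1y_2y_3$ & diagonal matrices & 3\\
(P2) & $k_2(y_1^2+y_2^2+y_3^2)^{3/2}$ & $\fso_3\oplus\C E$ & 4\\
(P3) & $y_1^{8/3}$ & $\{Z:Zy_1=\frac38(\tr Z)y_1\}$ & 6\\
(P4) & $y_1^py_2^q$ \ or \ $y_1^{8/3}e^{y_2/y_1}$ & $\C^2\ltimes\langle y_1\p_3,y_2\p_3\rangle$ & 4\\
(P5) & $y_1^{8/3}+y_2^2/y_1$ & $\langle y_1\p_2,y_1\p_3,y_2\p_3,\diag(6,11,-1)\rangle$ & 4\\
(P6) & $y_1^3y_2^2+\frac7{36}y_3^2/y_1$ & $\langle y_1\p_3,\diag(1,0,2),\diag(0,1,1)\rangle$ & 3\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
We have $Zu=(\tr Z)u$ for $Z\in\li$. As $E$ commutes with $\li$, the function $Eu/u$ is $\li$-invariant, hence a constant $d$. So $\det\Hess\vp=(d-\frac83)u$. If $d=1$, then $(E+1)^2$ kills the entries of $\Hess\vp$, so $(E+3)^4$ kills its determinant, contrary to $Eu=u$. Therefore
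$$
\vp=f+f_1,\qquad f=u/(1-d),
$$
with $f$ and $f_1$ homogeneous of degrees $d$ and $1$. Their Hessians $H,H_1$, viewed as quadratic differential forms, each satisfy $\mathcal L_Z=\tr Z$ for $Z\in\li$.

Since $H_1(E,\cdot)=0$, the function $\det(H+H_1)$ is a sum of three homogeneous terms, of degrees $3d-6$, $2d-5$ and $d-4$. In particular $d\ne0$. Thus the plane $\Pi=\ker df$ is complementary to $E$, and it is orthogonal to $E$ for both $H$ and $H_1$. Denote restriction to $\Pi$ by a bar. Up to a common non-zero factor the three terms are $\det\bar H$, the mixed determinant $\langle\bar H,\bar H_1\rangle$, and $\det\bar H_1$. Comparing degrees, we get $\det\bar H_1=0$ and three possibilities:
\begin{itemize}
\item $d=3$, $\det\bar H\ne0$, $\langle\bar H,\bar H_1\rangle=0$;
\item $d=5$, $\det\bar H=0$, $\langle\bar H,\bar H_1\rangle\ne0$;
\item $d=\frac83$, $\det\bar H=\langle\bar H,\bar H_1\rangle=0$.
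\end{itemize}
The ranks of $\bar H$ and $\bar H_1$ are constant along the open orbit. We divide the proof according to the first of them.

\smallskip
{\bf Rank 2.} Here $d=3$ and $\det H$ is a constant multiple of $f$. So a level surface $\Sigma$ of $f$ is a proper affine sphere centred at $0$ (see \cite{NS} for this notion). The map $Z\mapsto Z-\frac13(\tr Z)E$ sends $\li$ into $\li_0=\{Z\in\fsl_3:Zf=0\}$, so $\li_0$ is transitive on $\Sigma$. Choose $H$-null tangent fields with $H(v_1,v_2)=-3f$. Then $\det(y,v_1,v_2)$ is constant, and the structure equations of $\Sigma$ are
$$
dy=\beta^1v_1+\beta^2v_2,\quad dv_1=\varpi v_1+a\beta^1v_2+\beta^2y,\quad dv_2=-\varpi v_2+b\beta^2v_1+\beta^1y.
$$
They imply $d\beta^1=\beta^1\varpi$, $d\beta^2=-\beta^2\varpi$ and $d\varpi=(ab-1)\beta^1\beta^2$.

If $a=b=0$, then the tensor $y^2-2v_1v_2$ is constant. So $\Sigma$ is a quadric and $f$ is as in (P2). Otherwise we may assume $a\ne0$ and normalize the frame by $a=1$. The frame is then $\li_0$-invariant, so all coefficients are constant. From $d^2v_1=0$ we get $\beta^1\varpi=0$. Hence $d\beta^1=d\varpi=0$ and $b=1$, and then $d^2v_2=0$ gives $\varpi=0$. The frame therefore moves by $\exp(sN+tN^2)$, where $N$ permutes $y,v_1,v_2$ cyclically. So $\Sigma$ is an orbit of a maximal torus of $SL_3$, and $f$ is as in (P1).

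If $E\notin\li$, then $\li$ embeds in $\li_0$. Since $\dim\li\ge3$, this forces $\li\simeq\li_0=\fso_3$. Then $\li$ is perfect, so $\li=\li_0$, which has no open orbit. Thus $E\in\li$, and $H_1=\mathcal L_EH_1=3H_1$ gives $H_1=0$.

\smallskip
For the other ranks we use one more device. At each point $y$ choose $Z\in\li$ with $Z(y)=y$, and put $S=S_y=Z-E$. Evaluating $Zf=(\tr Z)f$ at $y$ gives $\tr Z=d$. Hence
\begin{equation}\label{S}
S(y)=0,\quad \tr S=d-3,\quad Sf=0,\quad \mathcal L_SH=0,\quad \mathcal L_SH_1=(d-1)H_1 .
\end{equation}
In particular the linear map $S$ takes values in $\Pi_y$.

\smallskip
{\bf Rank 1.} Here $d\ne3$, so $S\ne0$. Since $S$ preserves the rank one form $\bar H$ at $y$, its image is the line $\ker\bar H$. Choose coordinates in which this line is $\C\p_3$. Then $Sf=0$ says that $f=f(y_1,y_2)$. The algebra $\li$ preserves $\ker H=\C\p_3$, and it has an open orbit on the $(y_1,y_2)$-plane. So $f$ is an eigenfunction of a non-scalar element of $\fgl_2$. By the Jordan form,
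$$
f=y_1^py_2^q\quad(p+q=d,\ pq\ne0)\qquad\text{or}\qquad f=y_1^de^{y_2/y_1},
$$
where a constant factor has been removed by rescaling $y_3$.

Let $d=\frac83$. Then $\det\bar H_1=\langle\bar H,\bar H_1\rangle=0$ makes $\bar H_1$ proportional to $\bar H$. Their weights in \eqref{S} differ, so $H_1=0$. This is (P4).

Let $d=5$. Then $H_1$ at $y$ is a non-zero multiple of $\alpha_y^2$, where $\alpha_y(\p_3)=1$ and $\alpha_y(y)=0$. By \eqref{S}, $S_y=2\alpha_y\otimes\p_3$. The covector $\alpha_y$ is not constant in $y$, so $\li$ contains a non-zero element $S_y-S_{y'}=\ell\,\p_3$, with $\ell$ linear in $y_1,y_2$. Thus $\ell\,\p_3f_1$ is linear, and it involves $y_3$. After a change of $y_3$ we get $f_1=by_3^2/\ell+f_2(y_1,y_2)$, and $f_2$ is linear because $H_1$ has rank one. Equation \eqref{MA} becomes
$$
2b\,(f_{y_1y_1}f_{y_2y_2}-f_{y_1y_2}^2)=-\tfrac{28}3\,\ell f .
$$
The bracket is $f^2$ times a rational function, so $f$ is rational and the exponential is excluded. For the monomial the bracket is $-4pq\,f^2/(y_1y_2)^2$, so $f$ is proportional to $\ell y_1^2y_2^2$. Up to order, $f=y_1^3y_2^2$, $\ell=y_1$ and $b=\frac7{36}$. This is (P6).

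\smallskip
{\bf Rank 0.} Here $d=\frac83$ and $f^{1/d}$ is linear, so $f=y_1^{8/3}$. If $H_1=0$ we get (P3). Otherwise $\bar H_1$ has rank one, and by \eqref{S} the eigenvalues of $S$ on $\Pi$ are $\frac56$ and $-\frac76$. The cubic Taylor term at $y$ of $f_1$ on the plane $y+\Pi$ has $S$-weight $\frac53$. Cubic monomials have weights $\frac52,\frac12,-\frac32,-\frac72$, so this term vanishes. As $y$ is arbitrary, $f_1$ is quadratic on the planes $y_1=\rm const$, with Hessian of rank one. This is (P5).

\smallskip
The algebras $\li(\vp)$ are read off from the conditions that $Zf=(\tr Z)f$ and that $Zf_1-(\tr Z)f_1$ is linear.
\end{proof}

The open orbit of $\li(\vp)$ is connected, and a change of branch only introduces constant factors, which were normalized above. So by Proposition \ref{P1} each potential in the table determines at most one homogeneous germ up to equivalence.

\begin{cor}\label{C2}
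The potentials $\mathrm{(P1),(P2),(P3)}$ belong to the 3-symmetric models with symmetry $\fsl_2^3$, $\fsp_4$, $\g_2$ respectively. Moreover, $M$ is 3-symmetric in each of the following cases:
\begin{enumerate}
\item[(a)] $\g$ contains $\fsp_4$ or $\g_2$;
\item[(b)] for some 3D abelian $\fa\subset\g$ the normalizer has an open orbit in $\La^2\fa^*$, and it is either non-solvable or contains an element acting on $\fa$ as the identity.
\end{enumerate}
\end{cor}

\begin{proof}
In $\fsl_2^3$ take $\fa$ to be the nilradical of a Borel subalgebra. Then $\li$ contains all diagonal matrices, which happens only for (P1). In $\fsp_4$ take $\fa=S^2\C^2$. Then $\li\supset\fso_3\oplus\C E$ is irreducible, which happens only for (P2). In $\g_2$ take the sum of the three highest root spaces. The Borel subalgebra normalizes it. It induces all strictly triangular matrices and a 2D torus acting non-trivially on $y_1$. So there is an open orbit and $\dim\li\ge5$, which gives (P3). This proves the first claim and (a). For (b), note that in (P4)--(P6) the algebra $\li$ is solvable and does not contain $E$.
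\end{proof}

\section{The case of non-solvable $\sym(J)$}

\begin{prop}\label{P3}
If $\g$ is not solvable, then $M$ is 3-symmetric.
\end{prop}

Two cases need a direct computation. The others will be reduced to Section 3.

\subsection{Two rigid cases}

\begin{lem}\label{L4}
If $\g$ has an ideal $\fs\simeq\fsl_2$, then $M$ is equivalent to $SL_2^3/SL_2$.
\end{lem}

\begin{proof}
The orbits of $\fs$ form a $\g$-invariant foliation. By Lemma \ref{L1}, their tangent space $O$ at $o$ projects to a subspace of $V$ of dimension at least $2$. Suppose $0\ne Z\in\fs\cap\h$. Then $\dim O\le2$, and the linearization of $Z$ maps $T_oM$ into $O$. It acts on $V$ and $V'$ by mutually dual non-zero maps. So $O$ is the sum of a line in $V$ and a line in $V'$, a contradiction. Thus $\fs$ acts locally freely, and its orbits are Lagrangian by Lemma \ref{L2}.

Choose a basis with $[U_1,U_2]=U_3$ and cyclically. The forms $c_i=\iota_{U_i}\omega$ are horizontal, independent, and rotated by $\fs$. They identify $M$ locally with the orthonormal frame bundle of the metric $\sum c_i^2$ on the 3D orbit space. Let $\theta^i$ be the Levi-Civita connection, so that
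$$
dc_1=\theta^3c_2-\theta^2c_3\ \text{ (cyclically)},\qquad d\theta^i=-\theta^{*i}+R_{ij}c^{*j}.
$$
Then $\omega=\theta^ic_i+\beta$ with $\beta$ basic, and $d\omega=\theta^{*i}c_i+\mu^2c_1c_2c_3$ for some function $\mu^2$. The identity $\omega\,d\omega=0$ gives $\beta=0$, and so $\mu^2=\tr R$. The 3-form $\theta^{*i}c_i$ is not of the type required in \eqref{NK}, hence $\mu\ne0$. We obtain
$$
\Omega,\Omega'=\pm\tfrac1{2\mu}\prod(\theta^i\pm\mu c_i),\qquad \mu\psi=\theta^1\theta^2\theta^3+\mu^2\theta^ic^{*i}.
$$
Here $\mu=1/\e$ is constant by Lemma \ref{L2}. Now $\mu\,d\psi=(R_{ij}+\mu^2\delta_{ij})\theta^{*i}c^{*j}$ and $\frac12\omega^2=-\theta^{*i}c^{*i}$. By \eqref{NK} the matrix $R$ is scalar, so the orbit space has constant non-zero curvature. This determines $\omega$ up to equivalence, and $SL_2^3/SL_2$ satisfies the hypothesis.
\end{proof}

\begin{lem}\label{L5}
Up to equivalence there is at most one left-invariant NK structure on $GL_2\ltimes\C^2$.
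\end{lem}

\begin{proof}
Let $X_1,X_2$ be left-invariant fields spanning the ideal $\C^2$. They span the tangent planes to its orbits. By Lemma \ref{L1} we may assume $\omega(X_1,X_2)=1$, and the forms $\lambda=\Omega(X_1,X_2,\cdot)$ and $\lambda'=\Omega'(X_1,X_2,\cdot)$ are non-zero. Let $\theta^1,\theta^2$ be dual to $X_1,X_2$ and vanish on their $\omega$-orthogonal complement. Then $\omega=\theta^1\theta^2+\omega_0$ and
$$
d\vartheta=-\vartheta\vartheta,\qquad d\theta=-\vartheta\theta+\Phi,\qquad
\vartheta=\begin{pmatrix}\frac12\chi+\eta&\eta_+\\ \eta_-&\frac12\chi-\eta\end{pmatrix},
$$
where $\vartheta$ is the Maurer--Cartan form of $GL_2$ and $\omega_0,\Phi^1,\Phi^2\in\La^2\fgl_2^*$. Thus
$$
d\omega=-\chi\theta^1\theta^2+\Phi^1\theta^2-\Phi^2\theta^1+d\omega_0,\qquad \lambda+\lambda'=-\chi .
$$
The $\theta^1\theta^2$-terms of $d\Omega=\frac14\kappa\omega^2$ give $d\lambda-\chi\lambda=\frac12\kappa\omega_0$. Since $\omega_0^2\ne0$, the $\fsl_2^*$-component of $\lambda$ is not null. After changing the basis $X_1,X_2$ and rescaling $\omega$ we therefore have
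$$
\lambda=s\chi+\tfrac3t\eta,\qquad \omega_0=\chi\eta+\eta_+\eta_-
$$
for some constants $s$ and $t\ne0$.

Write $\Omega=\lambda(\theta^1+a^1)(\theta^2+a^2)$ and $\Omega'=\lambda'(\theta^1+b^1)(\theta^2+b^2)$ with $a^i,b^i\in\fgl_2^*$. The equations $\omega\Omega=\omega\Omega'=0$ allow us to take $a^i,b^i\in\langle\eta_+,\eta_-\rangle$, and they give
\begin{equation}\label{ab}
a^1a^2=b^1b^2=-\eta_+\eta_- .
\end{equation}
Hence $\Phi^i=\lambda a^i+\lambda'b^i$ lies in $\langle\chi,\eta\rangle\wedge\langle\eta_+,\eta_-\rangle$. Write $\Phi=\chi L+\eta L'$, and let $\vartheta_0$ be the trace-free part of $\vartheta$. The $\chi$-terms of the Bianchi identity $d\Phi+\vartheta\Phi=0$ read $\eta L'=2(dL+\vartheta_0L)$. The right side is free of $\eta_+\eta_-$ only if $L=(m\eta_-,n\eta_+)$, and then
$$
\Phi^1=m(\chi+6\eta)\eta_-,\qquad \Phi^2=n(\chi-6\eta)\eta_+ .
$$
Solving for $a^i,b^i$ we find $b^1=m(2st-1)\eta_-$ and $b^2=-n(2st+1)\eta_+$, and the same formulas for $a^i$ with $s+1$ in place of $s$. Now \eqref{ab} gives $s=-\frac12$ and $mn(1-t^2)=1$.

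The form $d\Omega$ has no terms linear in $\theta$. The coefficient of $\theta^2$ gives
$$
\lambda\bigl(\Phi^1+(3\eta-\tfrac12\chi)a^1\bigr)=0,
$$
which reduces to $t^2=-3$. So $mn=\frac14$. Replacing $X_1,X_2$ by $rX_1,r^{-1}X_2$ we reach $m=n=\frac12$. No free constants remain in $\omega$ or in the structure equations.
\end{proof}

\subsection{Algebras with a simple ideal}
The simple Lie algebras without 4D abelian subalgebras are $\fsl_2,\fsl_3,\fsp_4,\g_2$. In view of Lemmas \ref{L3}, \ref{L4} and Corollary \ref{C2}(a), only $\g=\fsl_3\oplus\fk$ remains.

If $0\ne Z\in\fk$, take $\fa=\C^2\oplus\C Z$, where $\C^2$ is the nilradical of a maximal parabolic subalgebra of $\fsl_3$. The Levi factor $\fgl_2$ has an open orbit in $\La^2\fa^*$, and Corollary \ref{C2}(b) applies.

If $\g=\fsl_3$, then $\h$ is 2D. It acts by trace-free maps on $\g$ and on $\g/\h$, so it is unimodular, hence abelian. Up to conjugacy it is the centralizer of a regular element or the nilradical of a maximal parabolic subalgebra. Each of these has an open orbit in $\C P^2$ or in the dual plane. So some parabolic subalgebra $\fgl_2\ltimes\C^2$ is complementary to $\h$. This holds in particular for the flag model, and by Lemma \ref{L5} the germ $M$ is equivalent to that model.

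\subsection{Algebras without simple ideals}
Let $\g=\fs\ltimes\fr$ be a Levi decomposition with $\fs\ne0$, and let $\n$ be the nilradical. As $[\g,\fr]\subset\n$, an ideal of $\fs$ that acts trivially on $\n$ is an ideal of $\g$. So $\fs$ acts faithfully on $\n$. Let $\fa_0$ be a maximal abelian ideal of $\g$. If $\dim\fa_0=3$, Corollary \ref{C2}(b) applies. So let $\dim\fa_0\le2$, and let $\n_0$ be the centralizer of $\fa_0$ in $\n$.

Suppose $\n_0=\fa_0$. Then $\n/\fa_0$ embeds in $\fgl(\fa_0)$, so $\fs$ acts faithfully on $\fa_0$. Thus $\fs=\fsl_2$ and $\fa_0=\C^2$. The nilradical acts trivially on this irreducible module, so $\n=\fa_0$, and $\fr/\n$ embeds in the scalars of $\fgl(\fa_0)$. Since $\dim\g\ge6$, we get $\g=\fgl_2\ltimes\C^2$. By Lemma \ref{L5}, $M$ is the flag model.

Suppose $\n_0\ne\fa_0$, and choose a minimal ideal $\m$ of $\g$ with $\fa_0\subsetneq\m\subset\n_0$. The $\g$-module $W=\m/\fa_0$ is irreducible. So $\n$ acts on it trivially, $\fr$ by scalars, and $\fs$ irreducibly. The bracket $\La^2W\to\fa_0$ is non-zero by maximality of $\fa_0$. The module $\fa_0$ cannot be the standard module of a factor $\fsl_2\subset\fs$, because $-1\in SL_2$ acts on $W$ by a sign, hence trivially on $\La^2W$. So $\fs$ acts trivially on $\fa_0$. By Schur's lemma the bracket is a symplectic form times a vector $z\in\fa_0$. Lifting $W$ to an $\fs$-submodule of $\m$, we get a Heisenberg algebra $W\oplus\C z$. By Lemma \ref{L3}, $\dim W$ is $2$ or $4$. In both cases $\fs$ contains a subalgebra $\fsl_2$ that is irreducible on $W$. Let $e,h$ be its raising and Cartan elements.

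If $\dim W=4$, let $p_{\pm1},p_{\pm3}$ be a weight basis and $\fa=\langle p_1,p_3,z\rangle$. The elements $e,p_{-1},p_{-3}$ induce $y_1\p_2,y_1\p_3,y_2\p_3$, and $h$ induces $\diag(3,1,4)$. So there is an open orbit, and $u$ depends only on $y_1$. The eigenvalues of $h$ exclude (P5), so the potential is (P3).

If $W=\langle p_1,p_{-1}\rangle$, let $\fc$ be the centralizer of $\m$ in $\g$. It is an ideal containing $\fa_0$. If $x\in\fc$ and $[e,x]=0$, then $\langle e,p_1,z,x\rangle$ is abelian, so $x\in\C z$ by Lemma \ref{L3}. Hence the $\fsl_2$-module $\fc$ equals $\C z$. Thus $\m=\heis_3$, and $\g/\C z$ embeds in $\mathfrak{Der}(\heis_3)=\fgl_2\ltimes\C^2$. The case $\g=\fsl_2\ltimes\heis_3$ is impossible, since Lemma \ref{L2} would give $\omega(p_1,z)\equiv0$, contrary to Lemma \ref{L1}. So $\g$ contains an element $D$ that commutes with $\fsl_2$ and acts as $1$ on $W$ and as $2$ on $z$. The elements $h,D,p_{-1}$ normalize $\fa=\langle e,p_1,z\rangle$. They induce a Borel subalgebra of $\fso_3\oplus\C E$, which has an open orbit, and $\frac12(h+D)$ is the identity on $\fa$. Corollary \ref{C2}(b) applies, and Proposition \ref{P3} is proved.

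\section{The case of solvable $\sym(J)$}

Let $\g$ be solvable. By Lie's theorem a maximal abelian ideal $\fa$ is its own centralizer, and $\g/\fa$ embeds in the triangular matrices of $\fgl(\fa)$. If $\dim\fa\le2$, this gives $\dim\g\le5$. So $\dim\fa=3$, and by Section 3 the potential is (P4), (P5) or (P6). We now match these with the models of the introduction, allowing $A,B\in\C$, not both zero.

\subsection{The models are nearly K\"ahler}
One checks $d^2=0$ in \eqref{M1} and \eqref{M2} directly. In \eqref{M1} write $\beta=\alpha_1$. In both cases $d\omega=\delta P+\beta Q$, where respectively
\begin{align*}
P&=3\zeta\alpha_0-3c\,\alpha_2\tau+(1-2\nu)F\,\tau\alpha_0, & Q&=\alpha_0\alpha_2-\zeta\tau;\\
P&=3\zeta\alpha-4\zeta\xi+3w\,\eta\alpha-w\,\eta\xi, & Q&=\xi\alpha+\sigma\,\eta\zeta .
\end{align*}
Neither $\omega$ nor $d\omega$ involves $\alpha_3$, so $\omega$ descends to the quotient as claimed. Let $k^2=-9c$. Then $P+kQ$ equals
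$$
\bigl(3\zeta+(1-2\nu)F\tau-k\alpha_2\bigr)\bigl(\alpha_0-\tfrac k3\tau\bigr),\quad\text{resp.}\quad
\bigl(\zeta+w\eta+\tfrac k3\xi\bigr)\bigl(3\alpha-4\xi-k\sigma\eta\bigr).
$$
Hence $\Omega=\frac12(\delta+\beta/k)(P+kQ)$, the form $\Omega'$ is obtained by $k\mapsto-k$, and $k\psi=k^2\delta Q+\beta P$. To differentiate this we need $dP$ modulo $\beta$ and $dQ$ modulo $\delta$:
\begin{align*}
dP&\equiv\delta\bigl(9\zeta\alpha_0-3c\,\alpha_2\tau+(1-2\nu)^2F\,\tau\alpha_0\bigr), & dQ&\equiv\beta(2\alpha_2\tau-A\,\tau\alpha_0);\\
dP&\equiv\delta(9\zeta\alpha+16\zeta\xi+10w\,\eta\xi), & dQ&\equiv\sigma\beta\eta(\xi-\alpha).
\end{align*}
For \eqref{M1} the result is
$$
k\,d\psi=\delta\beta\Bigl(12\zeta\alpha_0+12c\,\alpha_2\tau+\bigl((1-2\nu)(2-2\nu)F-9cA\bigr)\tau\alpha_0\Bigr)-3\zeta\alpha_0\alpha_2\tau .
$$
In both I and II the coefficient of $\tau\alpha_0$ is $12F$, so $k\,d\psi=-\frac32c\,\omega^2$. For \eqref{M2},
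$$
k\,d\psi=12\,\delta\beta(\zeta\xi+\zeta\alpha+w\,\eta\alpha)-4\zeta\xi\eta\alpha=-2w\,\omega^2 .
$$
So \eqref{NK} holds. The factors of $\Omega$ determine $K$. Up to a constant factor, and with symmetric products, the metrics are
\begin{align}
g&=36\delta^2+4c\,\alpha_1^2+6c(\tau\zeta-\alpha_0\alpha_2)+(4-2\nu)cF\,\tau^2+(2+2\nu)F\,\alpha_0^2,\label{g1}\\
g&=27\delta^2+3c\,\beta^2-\sigma(7\zeta+w\eta)(\zeta+w\eta)-w\,\xi(\xi-6\alpha).\label{g2}
\end{align}
For real parameters and $c=1$, the number $k$ is imaginary and the signature is $(4,2)$. For $c=-1$ the structure is nearly para-K\"ahler.

\subsection{Their potentials}
Let $\fb$ be the complex Lie algebra of the model. In \eqref{M1} denote by $D,X,p_j,z$ the basis dual to $\delta,\tau,\alpha_j,\zeta$.

\smallskip
{\bf Model I.} The nilradical is $[\fb,\fb]=\heis_5$. On $W=\heis_5/\C z$ the element $D$ acts as a scalar, and $X$ as a cyclic element of $\fsp(W)$ with characteristic polynomial
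$$
x^4+Ax^2+B=(x^2-\lambda^2)(x^2-\mu^2).
$$
The plane $\ker(X-\lambda)(X-\mu)=\operatorname{im}(X+\lambda)(X+\mu)$ is Lagrangian, so its preimage is an abelian ideal $\fa=\langle U_1,U_2,z\rangle$. The nilradical induces $y_1\p_3,y_2\p_3$, and $D$ induces a multiple of $\diag(3,3,2)$. The element $X$ has trace $2(\lambda+\mu)$ on $\La^2\fa$, and is cyclic with eigenvalues $\lambda,\mu$ on $\langle y_1,y_2\rangle$. So $u=u(y_1,y_2)$ has degree $\frac83$, and $Xu=2(\lambda+\mu)u$.

For $\lambda=\mu$ this is the exponential potential (P4). For $\lambda\ne\mu$, the function $u$ is a multiple of $y_1^py_2^q$ with $(p-2)\lambda+(q-2)\mu=0$. Every pair with $p+q=\frac83$ occurs, namely for $(\lambda,\mu)=(q-2,2-p)$. Thus all potentials (P4) are realized. We have $pq=0$ exactly when $\lambda/\mu=3^{\pm1}$. The potential is then (P3), because the eigenvalues of $D$ exclude (P5). The signs of $\lambda,\mu$ are at our disposal, so the model is $G_2/SL_3$ whenever $100B=9A^2$. From now on we exclude these parameters, and the potential of $\fa$ is (P4).

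\smallskip
{\bf Model II.} The nilradical $[\fb,\fb]$ is 6D. The third term of its lower central series is the abelian ideal $\fa=\langle p_1,p_0,z\rangle$, on which it induces all strictly triangular matrices. So the potential is (P3) or (P5). By \eqref{g1},
\begin{equation}\label{ga}
g|_\fa=4c\,\alpha_1^2+7F\alpha_0^2
\end{equation}
has rank $2$. Hence the potential is (P5).

\smallskip
{\bf Model III.} The nilradical is $[\fb,\fb]=\heis_3\oplus\C=\langle p_+,p_-,z\rangle\oplus\C x$. Up to a common sign the weights of these vectors are $\delta\pm\sqrt\sigma\,\eta$, $2\delta$ and $-6\delta$. There are exactly two 3D abelian ideals, $\langle p_\pm,x,z\rangle$. For $\fa=\langle p_+,x,z\rangle$ the functions $y_1,y_2,\e^2$ are relative invariants of $\fb$, with weights $-4\delta$, $3\delta+\sqrt\sigma\,\eta$ and $-6\delta+2\sqrt\sigma\,\eta$. So $\e^2$ is a constant multiple of $y_1^3y_2^2$, and the potential is (P6).

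\smallskip
In all three cases $\dim\fb=3+\dim\li(\vp)$. By \eqref{norm}, $\fb$ is the whole normalizer of $\fa$ in the full symmetry algebra.

\subsection{Their symmetry algebras}

\begin{prop}\label{P4}
For the models $\mathrm I$ with $100B\ne9A^2$, $\mathrm{II}$ and $\mathrm{III}$ we have $\g=\fb$.
\end{prop}

\begin{proof}
Suppose first that the model is 3-symmetric. Then $\fb$ lies in a Borel subalgebra $\ft\oplus\fu$ of $\g$. For $\fsl_3$ this has dimension $5$. For $\fsl_2^3$ and $\fsp_4$ it has dimension $6$, and $\fu$ is abelian or 3-step nilpotent, unlike the nilradical of III. So $\g=\g_2$.

For II we get $[\fb,\fb]=\fu$. Then the 8D Borel subalgebra normalizes $\fa$, contrary to $N(\fa)=\fb$.

For I and III the nilpotent ideal $\fb\cap\fu$ has codimension at least $2$ in $\fb$, so $\fb$ projects onto $\ft$. After a conjugation $\fb$ contains a generic element of $\ft$. Hence $\fa$ is spanned by three commuting root vectors. Two distinct short root spaces of $\g_2$ never commute, and two distinct long ones commute only at angle $60^\circ$. So two of our roots are long, and the third is short and makes the angle $30^\circ$ with one of them, say $\varrho$. The roots at an acute angle to $\varrho$, including $\varrho$, span a subalgebra $\heis_5\supset\fa$ whose centre lies in $\fa$. Therefore $\fb=N(\fa)\supset\ft\oplus\heis_5$. This excludes III. For I it shows that the eigenvalues of $X$ on $W$ are proportional to $\pm1,\pm3$, that is $100B=9A^2$.

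So the model is not 3-symmetric, and $\g$ is solvable by Proposition \ref{P3}. Then $\g$ has an abelian ideal with potential (P4), (P5) or (P6), and $\dim\g\le7$ by \eqref{norm}. This settles I and II.

If $\dim\g=7$ for III, then $\g$ is the algebra of a model I or II. In the second case $\fb\cap[\g,\g]$ is a nilpotent ideal of codimension at most $1$ in $\fb$. In the first case $\fa\subset[\g,\g]=\heis_5$ is normalized by $\heis_5$, so $\heis_5$ is such an ideal of $\fb$. Both are impossible, because the nilradical of $\fb$ is 4D.
\end{proof}

In model I the element $X$ is determined, up to scale and modulo the nilradical, by $[X,z]=0$. So the pair $(A,B)$ up to $(t^2A,t^4B)$ is an invariant. Conversely, the substitution $\tau\mapsto t^{-1}\tau$, $\alpha_j\mapsto t^{j-1}\alpha_j$, $\zeta\mapsto t\zeta$ realizes this rescaling and preserves $\omega$. Both statements hold over $\C$ and over $\R$. The classification over $\C$ is finished.

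\section{Real forms}

A real germ with complexification $(M,o)$ is the fixed point set of an antiholomorphic involution $\varsigma$ that fixes $o$ and has $\varsigma^*\omega$ proportional to $\bar\omega$.

\subsection{The 3-symmetric models}
For each of the four pairs $(\g,\h)$ the invariant NK form is unique up to scale. Indeed, for $\g_2$ and $\fsl_2^3$ there is only one invariant 2-form up to scale. For $\fsp_4$ and $\fsl_3$ the invariant 3-forms are spanned by $\Omega$ and $\Omega'$, so $\omega^2$ is determined up to scale. Hence real forms of the structure correspond to real forms of the pair.

For $(\g_2,\fsl_3)$ there are three, given by the stabilizers of non-null vectors in the 7D real representations. For $\fsp_4$ the isotropy $\fsl_2\oplus\C$ singles out a splitting $\C^4=\C^2\oplus\C^2$ and a Cartan subalgebra of the $\fsl_2$ acting on the second summand. This gives one pair for each of $\fsp(2)$ and $\fsp(1,1)$, and two for $\fsp(4,\R)$. For $\fsl_2^3$ a conjugation preserving the diagonal is a conjugation of $\fsl_2$ composed with a permutation of order at most $2$, which gives four pairs. For $\fsl_3$ we need the Cartan subalgebras of $\mathfrak{su}(3)$, $\mathfrak{su}(1,2)$ and $\fsl(3,\R)$, which form $1+2+2$ classes. These are the sixteen entries of the table. The para-K\"ahler ones are those for which $V$ is real.

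\subsection{The solvable models}
Let $\Gamma$ be the group of germs of self-equivalences of $(M,o)$. If $\gamma^*\omega=t\omega$, then $\gamma^*\psi=\pm t\psi$, and \eqref{NK} forces $t=\pm1$, $\gamma^*\psi=\psi$ and $\gamma^*K=tK$. So $\gamma$ is an isometry.

Suppose $\gamma$ preserves $\fa$. Since $\e(o)\ne0$, it acts on $\fa$ with determinant $1$. Hence it induces a linear map $\bar\gamma$ of the variables $y$, of determinant $t$, which fixes $y(o)$ and preserves $\vp$ up to linear terms. The map $\bar\gamma$ determines $t$ and the action on $\fa$. It therefore determines $d\gamma$ on the basis $U_i,KU_i$ at $o$, and hence $\gamma$.

Any two of our involutions differ by an element of $\Gamma$. If both $\varsigma$ and $\exp(Z)\varsigma$ are involutions, with $Z\in\h$, then $\varsigma_*Z=-Z$, because $\exp\h$ is trivial or isomorphic to $\C$. So they are conjugate by $\exp(Z/2)$. Thus each coset of $\exp\h$ in $\Gamma$ gives at most one real form.

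\smallskip
{\bf Model III.} We may take $y(o)=(1,1,0)$. If $\gamma$ preserves $\fa$, then $\bar\gamma$ fixes $y_1,y_2$ and sends $y_3$ to $\pm y_3$. There are two 3D abelian ideals, so $|\Gamma|\le4$. The four real models $\mathrm{III}^c_\pm$ are inequivalent: $c$ determines the sign of $J^2$, and $\sigma$ determines whether the weights of $\g$ are real. So there are no others.

\smallskip
{\bf Model II.} The ideal $\fa$ is characteristic. With $y(o)=(1,0,0)$ we have $\bar\gamma(y)=(y_1,\pm y_2,\pm y_3+sy_2)$, so there are at most four cosets. The four real models $\mathrm{II}^c_\pm$ are distinguished by $c$ and by whether the form \eqref{ga} is semi-definite.

\smallskip
{\bf Model I.} In a real form we can choose $X$ real, which gives a real pair $(A,B)$. Identify the complexification with that of $\mathrm I^1_{A,B}$ so that $X$ corresponds to $X$ modulo the nilradical. The element $D$ is canonical modulo the nilradical. So the two involutions differ by an element $\gamma$ acting trivially on $\g/[\g,\g]$. Such a $\gamma$ commutes with $X$ on $W$, hence preserves $\fa$. On the $(y_1,y_2)$-plane, $\bar\gamma$ commutes with $X$ and fixes a cyclic vector, so it is the identity. Thus $\bar\gamma(y)=(y_1,y_2,\pm y_3+\ell(y_1,y_2))$, with one condition on $\ell$ coming from the fixed point. This leaves at most two cosets, and they give $\mathrm I^1_{A,B}$ and $\mathrm I^{-1}_{A,B}$.

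\smallskip
Finally, in model I every element of $\Gamma$ rescales $X$ by a fourth root of unity. So in no case does $\Gamma$ contain an element of order $3$, and the solvable models admit no local 3-symmetry. Theorems \ref{T1} and \ref{T2} are proved.

\section{The solvable models are neither compact nor complete}

We return to the real setting and prove Theorem \ref{T3}. Let $M$ be locally equivalent to a model $G/H$ of type I, II or III, with $G$ simply connected.

\subsection{Compact manifolds}
On $\g$ the character $\tr\ad$ equals $\pm(6+2\nu)\delta$ for \eqref{M1} and $\pm2\delta$ for \eqref{M2}. As $\g$ is the full symmetry algebra, the invariant 1-form $\delta$ is preserved by all local equivalences. So it is globally defined on $M$. The same holds for $J\delta$, which is locally a non-zero multiple of $\beta$ (recall that $\beta=\alpha_1$ in \eqref{M1}). Since $d(\omega^2)=0$, the differential of $\beta\omega^2$ is
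$$
(\delta\alpha_1+\tau\alpha_2)\,\omega^2=10c\,\delta\alpha_1\zeta\alpha_0\alpha_2\tau,\quad\text{resp.}\quad
(\delta\beta+\eta\alpha)\,\omega^2=-4w\,\delta\beta\zeta\xi\eta\alpha .
$$
Thus $M$ carries an exact volume form and is not compact.

\subsection{Complete manifolds}
A local equivalence of $G/H$ fixing the base point induces an automorphism of $(\g,\h)$. So every local equivalence extends to a global one, and the universal cover of $M$ develops into $G/H$ by a local homothety. It suffices to find one incomplete geodesic in $G/H$.

Lift a curve to $G$, let $v(t)\in\g$ be its velocity, and put $p=g(v,\cdot)\in\g^*$. The geodesic equation is $\dot p=-\iota_vdp$, and $g(v,v)=E_0$ is constant along solutions. Write $\delta=dr$, so that $\dot r=\delta(v)$. We indicate the coefficients of $p$ in the coframe by subscripts.

For III the condition $p\in\langle\delta,\alpha,\xi\rangle$ is preserved, and then $p_\alpha=ae^{-r}$, $p_\xi=be^{6r}$ with constants $a,b$. By \eqref{g2},
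$$
27\dot r^2=E_0-\tfrac23w\,ab\,e^{5r}-\tfrac19w\,a^2e^{-2r}.
$$
For $wab<0$ there is a solution with $r\to+\infty$ in finite time.

For I and II the condition $p_\zeta=0$, which means $\tau(v)=0$, is preserved. Then $p_{\alpha_j}=a_je^{-(1+(j-1)\nu)r}$ for $j=0,1,2$, and by \eqref{g1}
$$
36\dot r^2=E_0+c\bigl(\tfrac23a_0a_2-\tfrac14a_1^2\bigr)e^{-2r}+\tfrac19(2+2\nu)F\,a_2^2\,e^{-(2+2\nu)r}.
$$
If $\nu=0$, or $F=1$, or $c=-1$, the constants $a_j$ can be chosen so that the right side is positive and grows exponentially as $r\to-\infty$. The only remaining model is $\mathrm{II}^1_-$. There the condition $p\in\langle\delta,\zeta\rangle$ is preserved, $p_\zeta=ae^{-9r/2}$, and
$$
36\dot r^2=E_0+\tfrac19a^2e^{-9r}.
$$
In each case some solution has $r\to-\infty$ in finite time. This finishes the proof of Theorem \ref{T3}.

\end{document}
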